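\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{repA}{Theorem~\ref{thm:rank3}}
\newtheorem*{repB}{Theorem~\ref{thm:local}}
\newtheorem*{repC}{Theorem~\ref{thm:families}}
\newtheorem*{repD}{Theorem~\ref{thm:counter}}
\newtheorem*{repE}{Conjecture~\ref{conj:tight}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Bal}{\mathrm{Bal}}

\begin{document}
\title{Polytopality of quotient fans via bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

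\begin{abstract}
A congruence of the lattice of regions of a hyperplane arrangement determines a quotient fan. We show that this fan need not be the normal fan of a polytope, settling a problem left open by Pilaud and Santos. Using a bubbling process on shards, we also prove that quotient fans are polytopal for all simplicial arrangements of rank three, all supersolvable arrangements with a canonical base region, and all graphical arrangements whose poset of regions is a lattice.
\end{abstract}

\maketitle

\section{Introduction}

The regions of a real central hyperplane arrangement $\A$ form a poset $\Pos(\A,B)$, ordered by the sets of hyperplanes separating them from a base region $B$. This poset was introduced by Edelman \cite{Ede84} and generalizes the weak order on permutations. When it is a lattice, Reading \cite{Rea05} showed that each lattice congruence $\Theta$ yields a complete fan $\F_\Theta$, the \emph{quotient fan}, by merging congruent regions. The basic example is the normal fan of the associahedron, which comes from the Tamari lattice.

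Reading's construction does not decide whether $\F_\Theta$ is \emph{polytopal}, that is, the normal fan of a polytope. Pilaud and Santos proved that it is for the braid arrangement, and recorded the case of a general lattice of regions as an open problem \cite[Remark~13]{PS19}. Padrol, Pilaud, and Ritter \cite{PPR23} realized the quotient fans of types $A$, $B$, and $I_2$ by Minkowski sums of \emph{shard polytopes}, and made partial progress on supersolvable arrangements. Pilaud \cite{Pil24} treated the graphical arrangements whose lattice of regions is semidistributive. See \cite{PSZ23} for a survey. Cuntz, Elia, and Labb\'e \cite{CEL22} asked how far such constructions extend to simplicial arrangements.

We show that the general problem has a negative answer, and that the answer is positive for three large families. Each family contains lattices that are not congruence uniform.

We borrow our terminology from the work of Hafner, M\'esz\'aros, Setiabrata, and St.~Dizier \cite{HMSS24} on vexillary Grothendieck polynomials. They apply local \emph{bubbling} moves to diagrams of live and dead squares and arrange for the columns to evolve independently. This writes a Newton polytope as a Minkowski sum of one-column polytopes. They also show that the one-column Schubert matroid polytopes form a basis for generalized permutahedra. In our setting the analogues of the columns are Reading's \emph{shards}, which are the pieces into which the hyperplanes cut one another. Mass placed at an end of a shard bubbles onto the hyperplanes that cut it there, and it dies on reaching a hyperplane that is never cut. The trace of this process gives the edge lengths of a polytope.

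Our first result concerns \emph{tight} arrangements, a class that includes every simplicial arrangement with every base region. Definitions are given in Section~\ref{sec:background}.

\begin{thm}\label{thm:rank3}
Let $\A$ be an arrangement of rank three that is tight with respect to $B$. There are polytopes $P_\Sigma$, indexed by the shards, such that every quotient fan $\F_\Theta$ is the normal fan of the Minkowski sum of the $P_\Sigma$ over the shards not contracted by $\Theta$.
\end{thm}

The difficulty in Theorem~\ref{thm:rank3} is that shards can force one another in cycles, which rules out an induction along the forcing relation. Such cycles occur in infinitely many simplicial arrangements of rank three, and in three known ones they occur for every base region \cite{CEL22}. We allow the bubbling process to run forever, and obtain edge lengths as convergent series.

A rank three arrangement is \emph{confluent} if the two ends of each shard deposit the same dead mass on each uncut plane (Definition~\ref{defn:confluent}). When the cutting relation has no cycles, confluence governs arrangements of every rank.

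\begin{thm}\label{thm:local}
Suppose that the cutting relation of $(\A,B)$ is acyclic. Then every closed set of shards is realizable by a polytope if and only if every rank three localization of $\A$ is confluent.
\end{thm}

Theorem~\ref{thm:local} does not require tightness, and we apply it to two families in which tightness can fail.

\begin{thm}\label{thm:families}
Suppose that $\A$ is supersolvable and $B$ is a canonical base region, or that $\A$ is graphical and $\Pos(\A,B)$ is a lattice. Then every quotient fan of $\Pos(\A,B)$ is polytopal.
\end{thm}

The lattice property alone does not imply confluence. This leads to our counterexample.

\begin{thm}\label{thm:counter}
For every $n\geq3$ there is an arrangement of $n+3$ hyperplanes of rank $n$ whose poset of regions, for a suitable base region, is a lattice with a non-polytopal quotient fan. No arrangement of fewer than six hyperplanes has this property.
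\end{thm}

The counterexample is not tight. We expect that no tight counterexample exists, but we have not proved this for arrangements of rank at least four whose cutting relation has a cycle.

\begin{conj}\label{conj:tight}
If $\A$ is tight with respect to $B$, then every quotient fan of $\Pos(\A,B)$ is polytopal.
\end{conj}

\textbf{Outline of the paper.} Section~\ref{sec:background} translates polytopality into a linear system on the walls of $\A$. Section~\ref{sec:bubbling} defines bubbling, uses it to solve this system in rank three (Proposition~\ref{prop:solve}), and proves Theorem~\ref{thm:rank3}. Section~\ref{sec:acyclic} derives Theorems~\ref{thm:local} and~\ref{thm:families} from an extension property for one hyperplane at a time (Lemma~\ref{lem:extend}). Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\section{Background}\label{sec:background}

\subsection*{Conventions}

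An \textbf{arrangement} $\A$ of rank $n$ is a finite set of linear hyperplanes in an $n$-dimensional real vector space $V$ whose intersection is $\{0\}$. If the intersection is larger, we pass to the quotient by it. The arrangement divides $V$ into closed cones called \textbf{faces}. Those of codimension $0$, $1$, and $2$ are the \textbf{regions}, \textbf{walls}, and \textbf{ridges}.

We fix a base region $B$ and a point $\rho$ in its interior. For $H\in\A$, let $\alpha_H\in V^*$ be the linear form with kernel $H$ normalized by
\[
\alpha_H(\rho)=1.
\]
For a wall $w\subseteq H$ we put $\alpha_w=\alpha_H$.

A \textbf{flat} is an intersection of hyperplanes of $\A$. The \textbf{localization} $\A_X$ at a flat $X$ consists of the hyperplanes containing $X$. We view it as an arrangement in $V/X$, based at the image of $\rho$. If a face $G$ spans $X$, then the faces of $\A$ containing $G$ correspond bijectively to the faces of $\A_X$.

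\subsection*{Lattices of regions and quotient fans}

Let $\Sep(R)$ be the set of hyperplanes separating a region $R$ from $B$. The poset $\Pos(\A,B)$ orders the regions by inclusion of these sets. Its cover relations are the pairs of regions sharing a wall \cite{Ede84}. That wall is an \textbf{upper facet} of the smaller region and a \textbf{lower facet} of the larger.

\begin{thm}[{\cite[Section~3]{BEZ90}}]\label{thm:BEZ}
If $\Pos(\A,B)$ is a lattice, then $B$ is a simplicial cone. The converse holds in rank three.
\end{thm}

The arrangement is \textbf{tight} with respect to $B$ if any two upper facets of a region meet in a ridge. Simplicial arrangements are tight, and tightness is equivalent to $\Pos(\A,B)$ being a semidistributive lattice \cite[Proposition~9-3.3 and Theorem~9-3.8]{Rea16}.

A \textbf{congruence} of a lattice is an equivalence relation such that $a\equiv b$ implies $a\vee s\equiv b\vee s$ and $a\wedge s\equiv b\wedge s$ for all $s$. A congruence of $\Pos(\A,B)$ \textbf{contracts} a wall if the two regions containing that wall are congruent.

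\begin{thm}[{\cite{Rea05}}]
Let $\Pos(\A,B)$ be a lattice and let $\Theta$ be a congruence. The unions of the regions in the classes of $\Theta$ are the maximal cones of a complete fan $\F_\Theta$.
\end{thm}

\subsection*{Shards}

The notions in this subsection are due to Reading \cite{Rea03,Rea16}. Let $F$ be a ridge with span $X$. The forms $\alpha_H$ with $H\supseteq F$ lie on an affine line. The hyperplanes of the two outermost forms are \textbf{basic} at $F$. If $H\supseteq F$ is nonbasic, then
\begin{equation}\label{eq:convex}
\alpha_H=\sum_{K\text{ basic at }F}p_F(H,K)\,\alpha_K,
\end{equation}
where the two coefficients are positive and sum to $1$. In this case we say that $H$ is \textbf{cut along} $X$, and that each of the two basic hyperplanes \textbf{cuts} $H$. A hyperplane that is cut along no flat is \textbf{uncut}.

The line through $\rho$ divides the plane $V/X$ into two sides, which we label $+$ and $-$. Each $H\supseteq F$ has one wall containing $F$ on each side. We call these walls $w^+_{F,H}$ and $w^-_{F,H}$.

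The regions containing $F$ form an interval of $\Pos(\A,B)$, the \textbf{polygon} at $F$. It consists of two chains with a common bottom and top, one on each side. One chain crosses the hyperplanes in the order of their forms along the affine line, and the other crosses them in the reverse order. Thus each basic hyperplane supplies the lowest wall of one chain and the highest wall of the other.

\begin{defn}
The \textbf{shards} of $H$ are the closed convex cones into which $H$ is divided by the flats along which it is cut. A ridge $F\subseteq K$ meets the relative interior of a shard of $K$ exactly when $K$ is basic at $F$. We denote that shard by $\Sigma(F,K)$.

A set $U$ of shards is \textbf{closed} if, whenever a ridge $F$ lies in a shard of $U$ whose hyperplane is nonbasic at $F$, both shards $\Sigma(F,K)$ belong to $U$. We write $U(\Sigma)$ for the smallest closed set containing $\Sigma$.
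\end{defn}

We include the proof of the next fact because we need it without tightness.

\begin{lem}[cf.~\cite{Rea03}]\label{lem:closed}
Let $\Theta$ be a congruence of a lattice $\Pos(\A,B)$. The walls not contracted by $\Theta$ are the walls of the shards in a closed set $U_\Theta$.
\end{lem}

\begin{proof}
Write the polygon at a ridge $F$ as $\hat0<L_1<\dots<L_m<\hat1$ and $\hat0<R_1<\dots<R_m<\hat1$. It is an interval, hence a sublattice. If $\hat0\equiv L_1$, then joining with $R_1$ gives $R_1\equiv\hat1$, and so $R_m\equiv\hat1$. If $R_m\equiv\hat1$, then meeting with $L_m$ gives $\hat0\equiv L_m$, and so $\hat0\equiv L_1$. The same holds with the chains exchanged.

Therefore, if $\Theta$ contracts one wall of a basic hyperplane at $F$, it contracts the other wall of that hyperplane and all walls of nonbasic hyperplanes at $F$. The walls of a shard are connected through ridges at which its hyperplane is basic, so either all or none of them are contracted. The statement about nonbasic walls shows that the uncontracted shards form a closed set.
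\end{proof}

\subsection*{Balanced weights}

A real function $c$ on the walls is a \textbf{balanced weight} if, at every ridge $F$,
\begin{equation}\label{eq:balance}
\sum_{H\supseteq F}c(w^+_{F,H})\,\alpha_H=\sum_{H\supseteq F}c(w^-_{F,H})\,\alpha_H.
\end{equation}
Let $\Bal(\A)$ be the vector space of balanced weights. By \eqref{eq:convex}, condition \eqref{eq:balance} amounts to one scalar equation for each hyperplane $K$ that is basic at $F$:
\begin{equation}\tag{$E_{F,K}$}
c(w^+_{F,K})-c(w^-_{F,K})=\sum_{H\text{ nonbasic at }F}p_F(H,K)\bigl(c(w^-_{F,H})-c(w^+_{F,H})\bigr).
\end{equation}
A set $U$ of shards is \textbf{realizable} if some balanced weight is positive on the walls of the shards in $U$ and zero on all other walls.

The next two lemmas are standard. For the description of polytopes by edge lengths, see \cite{McM96} and \cite[Appendix]{PRW08}.

\begin{lem}\label{lem:integrate}
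Let $C$ be a convex union of regions of an arrangement. Suppose that vectors $\delta(R,R')=-\delta(R',R)$ are given for adjacent regions $R,R'\subseteq C$, and that they sum to zero around each ridge meeting the interior of $C$. Then $\delta(R,R')=f(R)-f(R')$ for a function $f$ that is unique up to an additive constant.
\end{lem}

\begin{proof}
The interior of $C$ remains simply connected when the faces of codimension at least three are removed. By general position, every closed sequence of adjacent regions in $C$ can therefore be reduced to a trivial one by inserting and deleting backtracks and circuits around interior ridges. Hence the sum of $\delta$ along a path depends only on its endpoints.
\end{proof}

\begin{lem}\label{lem:polytope}
Nonnegative balanced weights $c$ correspond bijectively to translation classes of polytopes $P(c)\subset V^*$ whose normal fan coarsens the fan of $\A$. Addition of weights corresponds to Minkowski addition. The two regions containing a wall $w$ lie in the same normal cone of $P(c)$ exactly when $c(w)=0$. In particular, $\F_\Theta$ is polytopal if and only if $U_\Theta$ is realizable.
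\end{lem}

\begin{proof}
By Lemma~\ref{lem:integrate}, $c$ is balanced exactly when there are $v_R\in V^*$ with $v_R-v_{R'}=c(w)\alpha_w$ whenever $R<R'$ share the wall $w$. Such families $(v_R)$ are the continuous functions on $V$ that are linear on each region. The function is convex exactly when $c\geq0$, and it is then the support function of $P(c)=\mathrm{conv}\{v_R\}$. For the last assertion, note that a fan coarsening that of $\A$ is determined by the pairs of adjacent regions that it merges.
\end{proof}

\section{Bubbling and quotient fans in rank three}\label{sec:bubbling}

We define the bubbling process, show that its traces solve the balancing equations on all cut planes (Proposition~\ref{prop:solve}), and deduce Theorem~\ref{thm:rank3}.

In this section $\A$ has rank three, so ridges are rays. Orient the plane $V/\RR\rho$. Each $H\in\A$ projects isomorphically onto this plane, which orders the walls of $H$ counterclockwise. We label the two sides of each ray $F$ so that $w^-_{F,H}$ ends at $F$ and $w^+_{F,H}$ begins at $F$. This is consistent for all $H\supseteq F$, since the walls beginning at $F$ lie on one side of the plane spanned by $F$ and $\rho$.

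The walls and shards of cut planes are \textbf{live}, and those of uncut planes are \textbf{dead}. A live shard is an arc of consecutive walls, so it has a first and a last wall, which may coincide. The last walls of live shards are exactly the walls $w^-_{F,H}$ with $H$ nonbasic at $F$, and the first walls are the corresponding $w^+_{F,H}$.

\begin{defn}[Bubbling move]
Suppose that a nonnegative mass is placed on each wall. A \textbf{forward bubbling move} acts simultaneously on all live walls $w^-_{F,H}$ as follows.
\begin{itemize}
\item If $H$ is basic at $F$, the mass on $w^-_{F,H}$ moves to $w^+_{F,H}$.
\item If $H$ is nonbasic at $F$, the mass on $w^-_{F,H}$ \textbf{splits}. For each plane $K$ that is basic at $F$, the fraction $p_F(H,K)$ of it moves to $w^+_{F,K}$.
\end{itemize}
Mass on a dead wall stays where it is. A \textbf{backward bubbling move} is defined in the same way with $+$ and $-$ exchanged.
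\end{defn}

\begin{lem}\label{lem:decay}
Let $\mu_0,\mu_1,\dots$ be mass distributions obtained by repeated forward moves, or by repeated backward moves. The vector $\sum_w\mu_t(w)\alpha_w$ is independent of $t$, and the total mass on live walls tends to zero exponentially.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:convex}. For the second, fix a Euclidean norm on $V^*$. Mass on a live wall of $H$ travels to an end of its shard and splits there. Since the squared norm is strictly convex, \eqref{eq:convex} shows that a positive fraction passes to a plane $K$ with $\|\alpha_K\|>\|\alpha_H\|$. If $K$ is cut, we repeat the argument. As $\A$ is finite, a positive fraction eventually reaches an uncut plane. There are finitely many walls, so there are $T$ and $\varepsilon>0$ such that any $T$ consecutive moves multiply the live mass by at most $1-\varepsilon$.
\end{proof}

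\begin{defn}\label{defn:confluent}
Let $\Sigma$ be a live shard. Let $\mu^+_t$ be the result of $t$ forward moves applied to a unit mass on the last wall of $\Sigma$. Let $\mu^-_t$ be the result of $t$ backward moves applied to a unit mass on its first wall. The \textbf{trace} of $\Sigma$ is the function on live walls
\[
c_\Sigma=\mathbf 1_\Sigma+\sum_{t\geq1}\mu^+_t+\sum_{t\geq1}\mu^-_t,
\]
where $\mathbf 1_\Sigma$ is the indicator function of the walls of $\Sigma$. For an uncut plane $K$, the \textbf{dead masses} of $\Sigma$ on $K$ are
\[
d^\pm_\Sigma(K)=\lim_{t\to\infty}\sum_{w\subseteq K}\mu^\pm_t(w).
\]
The series and limits exist by Lemma~\ref{lem:decay}. We call $(\A,B)$ \textbf{confluent} if $d^+_\Sigma=d^-_\Sigma$ for every live shard $\Sigma$.
\end{defn}

\begin{example}
Take $\rho=(1,1,1)$ and the planes defined by $x$, $y$, $z$, and
\[
\beta_1=\tfrac17(4x+y+2z),\qquad \beta_2=\tfrac17(x+2y+4z),\qquad \beta_3=\tfrac17(2x+4y+z).
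\]
The only relations of the form \eqref{eq:convex} are
\[
\beta_1=\tfrac12(x+\beta_2),\qquad \beta_2=\tfrac12(z+\beta_3),\qquad \beta_3=\tfrac12(y+\beta_1).
\]
Mass starting on a shard of $\beta_1$ passes through $\beta_2,\beta_3,\beta_1,\dots$ forever, and half of it dies at each split. In both directions, the dead masses on the planes of $x$, $y$, $z$ are $\frac47$, $\frac17$, $\frac27$. These are the coefficients of $\beta_1$.
\end{example}

\begin{lem}\label{lem:three}
If at most three planes of $\A$ are uncut, then $(\A,B)$ is confluent.
\end{lem}

\begin{proof}
For a live shard $\Sigma\subseteq H$, Lemma~\ref{lem:decay} gives
\[
\sum_{K\text{ uncut}}d^+_\Sigma(K)\,\alpha_K=\alpha_H=\sum_{K\text{ uncut}}d^-_\Sigma(K)\,\alpha_K.
\]
In particular, the forms of the uncut planes span $V^*$. There are at most three of them, so they are a basis, and $d^+_\Sigma=d^-_\Sigma$.
\end{proof}

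If $K$ is cut, then the equations $(E_{F,K})$ involve only live walls. Let $\mathcal L$ be the space of functions on live walls that satisfy $(E_{F,K})$ for every cut plane $K$ and every ray $F$ at which $K$ is basic.

\begin{prop}\label{prop:solve}
The traces $c_\Sigma$ form a basis of $\mathcal L$. A combination $\sum_\Sigma x_\Sigma c_\Sigma$ extends to a balanced weight if and only if
\[
\sum_\Sigma x_\Sigma\bigl(d^+_\Sigma(K)-d^-_\Sigma(K)\bigr)=0\qquad\text{for every uncut plane }K.
\]
The extension is unique up to adding a constant on each uncut plane.
\end{prop}

\begin{proof}
We first show that $c_\Sigma\in\mathcal L$. On live walls put $g^\pm=\sum_{t\geq1}\mu^\pm_t$ and $\gamma^\pm=\mu^\pm_0+g^\pm$. Suppose that $H$ is nonbasic at $F$. No backward move puts mass on $w^-_{F,H}$, and this wall lies in $\Sigma$ only if it is the last wall of $\Sigma$. Together with the symmetric statement, this gives
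\begin{equation}\label{eq:ends}
c_\Sigma(w^-_{F,H})=\gamma^+(w^-_{F,H}),\qquad c_\Sigma(w^+_{F,H})=\gamma^-(w^+_{F,H}).
\end{equation}
For $K$ basic at $F$, set
\[
a^\pm(F,K)=\sum_{H\text{ nonbasic at }F}p_F(H,K)\,\gamma^\pm(w^\mp_{F,H}).
\]
This is the total mass that the forward or backward process transfers to $K$ by splitting at $F$. By \eqref{eq:ends}, the right side of $(E_{F,K})$ for $c_\Sigma$ equals $a^+(F,K)-a^-(F,K)$.

Suppose that $K$ is cut. Since $K$ is basic at $F$, the wall $w^-_{F,K}$ is not a last wall and $w^+_{F,K}$ is not a first wall. Hence $\mu_0^+(w^-_{F,K})=\mu_0^-(w^+_{F,K})=0$, and the definition of the moves gives
\[
g^+(w^+_{F,K})=g^+(w^-_{F,K})+a^+(F,K),\qquad
g^-(w^-_{F,K})=g^-(w^+_{F,K})+a^-(F,K).
\]
The function $\mathbf 1_\Sigma$ takes the same value on these two walls. So the left side of $(E_{F,K})$ also equals $a^+(F,K)-a^-(F,K)$, and $c_\Sigma\in\mathcal L$.

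We next show that the traces form a basis. Define a matrix $Q^+$ indexed by live shards as follows. If $\Sigma\subseteq H$ ends at the ray $F$, put $Q^+(\Sigma,\Sigma(F,K))=p_F(H,K)$ for each cut plane $K$ that is basic at $F$, and let the other entries of row $\Sigma$ be zero. Define $Q^-$ in the same way using the ray at which $\Sigma$ begins.

The entry $(Q^+)^m(\Sigma,\Sigma')$ is the mass that the forward process of $\Sigma$ brings to the last wall of $\Sigma'$ after exactly $m$ splits. By Lemma~\ref{lem:decay}, the series $\sum_{m\geq0}(Q^+)^m$ converges, so $I-Q^+$ is invertible. Likewise $I-Q^-$ is invertible.

For $c\in\mathcal L$, let $\ell(c)$ and $f(c)$ be the row vectors of its values on the last and first walls of the live shards. By \eqref{eq:ends}, the vectors $\ell(c_\Sigma)$ are the rows of $(I-Q^+)^{-1}$. It therefore suffices to show that $\ell$ is injective on $\mathcal L$. Summing $(E_{F,K})$ over the interior rays of each live shard gives
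\[
\ell(c)-f(c)=\ell(c)\,Q^+-f(c)\,Q^-.
\]
If $\ell(c)=0$, then $f(c)(I-Q^-)=0$, so $f(c)=0$. The right side of every equation $(E_{F,K})$ then vanishes. Thus $c$ is constant on each live shard, and $c=0$.

Finally, let $K$ be uncut. It is basic at each of its rays, and the equations $(E_{F,K})$ prescribe the differences between its consecutive walls in terms of live walls only. They are solvable exactly when these differences sum to zero around $K$, and the solution is then unique up to a constant. For $c_\Sigma$, the sum is
\[
\sum_{F\subseteq K}\bigl(a^+(F,K)-a^-(F,K)\bigr)=d^+_\Sigma(K)-d^-_\Sigma(K).
\]
The criterion follows by linearity.
\end{proof}

\begin{cor}\label{cor:confluent}
The dimension of $\Bal(\A)$ is at most the number of shards, with equality if and only if $(\A,B)$ is confluent. In the confluent case, $\Bal(\A)$ has a basis of nonnegative weights $\bar c_\Sigma$, indexed by all shards, such that $\bar c_\Sigma$ is positive on $\Sigma$ and vanishes outside $U(\Sigma)$. Every closed set $U$ is then realized by $\sum_{\Sigma\in U}\bar c_\Sigma$.
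\end{cor}

\begin{proof}
Each uncut plane is a single shard, so the first claim follows from Proposition~\ref{prop:solve}. Assume confluence. For an uncut plane $K$ let $\bar c_K=\mathbf 1_K$. For a live shard $\Sigma$, let $\bar c_\Sigma$ be the balanced extension of $c_\Sigma$ whose minimum on each uncut plane is $0$. These weights form a basis, they are nonnegative, and $\bar c_\Sigma\geq1$ on $\Sigma$.

By the definition of a closed set, mass starting on $\Sigma$ never leaves the shards of $U(\Sigma)$. So $\bar c_\Sigma$ vanishes on the other live shards. On an uncut plane $K\notin U(\Sigma)$, all $a^\pm(F,K)$ vanish, so $\bar c_\Sigma$ is constant there and hence zero. The last claim holds because $U(\Sigma)\subseteq U$ for every $\Sigma\in U$.
\end{proof}

\begin{lem}\label{lem:tight}
A tight arrangement of rank three is confluent.
\end{lem}

\begin{proof}
Let $K$ be an uncut plane. For a wall $w\subseteq K$, let $R(w)$ be the region having $w$ as an upper facet. Choose $w$ with $|\Sep(R(w))|$ minimal.

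Let $F$ be either ray of $w$. Since $K$ is basic at $F$, it supplies the lowest wall of one chain of the polygon at $F$ and the highest wall of the other. By minimality $w$ is the lowest wall, so $R(w)$ is the bottom of the polygon. Both facets of $R(w)$ containing $F$ are therefore upper facets.

Thus $w$ and its two neighboring facets are three distinct upper facets of $R(w)$. By tightness the two neighbors share a ray, so $R(w)$ has no other facets. A region without lower facets is $B$. We conclude that $B$ has three facets and that $K$ contains one of them. Hence at most three planes are uncut, and Lemma~\ref{lem:three} applies.
\end{proof}

\begin{repA}
Let $\A$ be an arrangement of rank three that is tight with respect to $B$. There are polytopes $P_\Sigma$, indexed by the shards, such that every quotient fan $\F_\Theta$ is the normal fan of the Minkowski sum of the $P_\Sigma$ over the shards not contracted by $\Theta$.
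\end{repA}

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
By Lemma~\ref{lem:tight}, we may take the weights of Corollary~\ref{cor:confluent} and set $P_\Sigma=P(\bar c_\Sigma)$. The set $U_\Theta$ is closed by Lemma~\ref{lem:closed}, so it is realized by $\sum_{\Sigma\in U_\Theta}\bar c_\Sigma$. Lemma~\ref{lem:polytope} shows that $\F_\Theta$ is the normal fan of $\sum_{\Sigma\in U_\Theta}P_\Sigma$.
\end{proof}

\section{Quotient fans of supersolvable and graphical arrangements}\label{sec:acyclic}

We prove Theorem~\ref{thm:local} by solving the balancing equations one hyperplane at a time, and we then verify its hypotheses for the two families in Theorem~\ref{thm:families}. The passage from local to global consistency is in the spirit of Newman's diamond lemma \cite{New42}.

Let $\A$ have any rank, and suppose that its cutting relation is acyclic. Number the hyperplanes $H_1,\dots,H_N$ so that $i<j$ whenever $H_j$ cuts $H_i$. The right side of $(E_{F,H_j})$ then involves only walls of earlier hyperplanes. Let $S_k$ be the space of functions on the walls of $H_1,\dots,H_k$ that satisfy all equations $(E_{F,H_j})$ with $j\leq k$. Thus $S_0=0$ and $S_N=\Bal(\A)$.

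\begin{lem}\label{lem:extend}
The kernel of the restriction map $S_k\to S_{k-1}$ is spanned by the indicator functions of the shards of $H_k$. If every rank three localization of $\A$ is confluent, then this map is surjective.
\end{lem}

\begin{proof}
Put $K=H_k$. Given $c\in S_{k-1}$, the equations $(E_{F,K})$ prescribe the difference between any two adjacent walls in the same shard of $K$, and they impose no other condition. This proves the first claim.

Suppose first that $\A$ has rank three. If $s_k$ is the number of shards of $H_k$, then $\dim S_k\leq\dim S_{k-1}+s_k$, with equality exactly when restriction is surjective. Corollary~\ref{cor:confluent} gives $\dim S_N=s_1+\dots+s_N$, so equality holds for every $k$.

Now let the rank be arbitrary, and fix $c\in S_{k-1}$ and a shard $\Sigma$ of $K$. We apply Lemma~\ref{lem:integrate} to the convex set $\Sigma$ in the arrangement induced on $K$. We must check that the prescribed differences sum to zero around each face $G$ of codimension three in $V$ that meets the relative interior of $\Sigma$.

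Let $X$ be the span of $G$, and give $\A_X$ the induced order. The equations at the ridges containing $G$ are precisely the equations of $\A_X$. So the values of $c$ on the walls containing $G$ solve the equations of $\A_X$ for its hyperplanes preceding $K$. By the rank three case, this local solution extends to the walls of $K$ containing $G$. The prescribed differences around $G$ are the differences of that extension, so they sum to zero.
\end{proof}

\begin{repB}
Suppose that the cutting relation of $(\A,B)$ is acyclic. Then every closed set of shards is realizable by a polytope if and only if every rank three localization of $\A$ is confluent.
\end{repB}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume that the rank three localizations are confluent, and let $\Sigma$ be a shard of $H_i$. Then $\mathbf 1_\Sigma\in S_i$. Using Lemma~\ref{lem:extend}, extend it successively to $H_{i+1},\dots,H_N$, choosing the constants so that the minimum on each new shard is $0$. The result is a nonnegative balanced weight $\bar c_\Sigma$ equal to $1$ on $\Sigma$.

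We claim that $\bar c_\Sigma$ vanishes on every shard $\Sigma'\subseteq H_k$ outside $U(\Sigma)$. This is clear for $k\leq i$, and we induct on $k$. Let $F$ be a ridge with $\Sigma(F,H_k)=\Sigma'$. Since $U(\Sigma)$ is closed, every wall on the right side of $(E_{F,H_k})$ lies in a shard outside $U(\Sigma)$. These walls belong to earlier hyperplanes, so they have weight zero. Hence $\bar c_\Sigma$ is constant on $\Sigma'$, and the constant is $0$. It follows that each closed set $U$ is realized by $\sum_{\Sigma\in U}\bar c_\Sigma$.

Conversely, assume that every closed set is realizable. Let $G$ be a face spanning a flat $X$ of codimension three, and identify the walls of $\A_X$ with the walls containing $G$. Let $\sigma$ be a shard of $\A_X$ in the hyperplane $H_i$. Choose a wall of $\sigma$, let $\Sigma$ be the shard of $\A$ containing it, and take a weight realizing $U(\Sigma)$. Its restriction to the walls containing $G$ is some $b_\sigma\in\Bal(\A_X)$.

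Every shard of $U(\Sigma)$ other than $\Sigma$ lies in a hyperplane later than $H_i$. Moreover, every wall of $\Sigma$ containing $G$ belongs to $\sigma$, because a flat along which $H_i$ is cut in $\A_X$ is also one along which it is cut in $\A$. Thus $b_\sigma$ vanishes on the hyperplanes preceding $H_i$, and its support on $H_i$ is a nonempty subset of $\sigma$. The weights $b_\sigma$ are therefore linearly independent. By Corollary~\ref{cor:confluent}, $\A_X$ is confluent.
\end{proof}

We use the following form of the description of supersolvable arrangements in \cite[Section~4]{BEZ90}. Given a complete flag $0=W_0\subset\dots\subset W_n=V^*$, the \textbf{level} of $H$ is the least $i$ with $\alpha_H\in W_i$. The arrangement is \textbf{supersolvable} if the flag can be chosen so that the intersection of any two distinct hyperplanes of the same level lies in a hyperplane of lower level.

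The base region is \textbf{canonical} if, for such a flag and for each $i$, the forms of level $i$ all lie on the same side of $W_{i-1}$ in $W_i$. Equivalently, when the hyperplanes of level $i$ slice the regions formed by the lower levels into stacks, $B$ lies at an end of its stack. For a canonical base region, $\Pos(\A,B)$ is a lattice \cite[Section~4]{BEZ90}.

\begin{lem}\label{lem:supersolvable}
If $\A$ is supersolvable and $B$ is canonical, then the cutting relation is acyclic and every rank three localization is confluent.
\end{lem}

\begin{proof}
Choose a linear functional $\lambda_i$ on $W_i$ that vanishes on $W_{i-1}$ and is positive on the forms of level $i$. Let $F$ be a ridge, and let $i$ be the highest level of a hyperplane containing $F$. At least two hyperplanes contain $F$, so by supersolvability one of them, say $K$, has level less than $i$. It is the only one, since two such forms would span all the forms vanishing on $F$.

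Since $\lambda_i$ is zero on $\alpha_K$ and positive on the other forms at $F$, the hyperplane $K$ is basic. The other basic hyperplane $K'$ has level $i$. Each nonbasic $H$ also has level $i$, and
\[
\lambda_i(\alpha_H)=p_F(H,K')\,\lambda_i(\alpha_{K'})<\lambda_i(\alpha_{K'}).
\]
Passing from a hyperplane to one that cuts it therefore either lowers the level, or keeps the level $i$ and increases $\lambda_i$. This proves acyclicity.

We have also shown that the two basic hyperplanes at a ridge have different levels. So, of any two hyperplanes of the same level, at least one is cut along their intersection. The uncut hyperplanes of a localization thus have distinct levels, and their forms are linearly independent. Lemma~\ref{lem:three} completes the proof.
\end{proof}

A \textbf{graphical arrangement} with a base region is given by a simple directed acyclic graph $D$. It has a hyperplane $x_i=x_j$ for each arc $i\to j$, with $x_i\leq x_j$ on $B$. Pilaud \cite{Pil24} proved that its poset of regions is a lattice if and only if the transitive reduction of every induced subgraph of $D$ is a forest.

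\begin{lem}\label{lem:graphical}
If $\A$ is graphical and $\Pos(\A,B)$ is a lattice, then the cutting relation is acyclic and every rank three localization is confluent.
\end{lem}

\begin{proof}
Number the vertices so that all arcs increase. A ridge lies in more than two hyperplanes only when these come from a triangle $i<j<k$, and then the arcs $ij$ and $jk$ cut the long arc $ik$. So arcs are cut only by shorter arcs, which proves acyclicity.

A localization consists of the arcs inside the blocks of a partition of the vertices into connected sets. Consider one of rank three. If it has no triangle, then it has no live shards and is confluent. Otherwise it is one of the following.
\begin{itemize}
\item A triangle with one further arc. One of the four arcs is cut.
\item A complete graph on four vertices. Three of the six arcs are cut.
\item An induced subgraph consisting of two triangles with a common arc. The common arc is not the long arc of both triangles, since the transitive reduction would then be a $4$-cycle. So two of the five arcs are cut.
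\end{itemize}
In each case three arcs are uncut, and Lemma~\ref{lem:three} applies.
\end{proof}

\begin{repC}
Suppose that $\A$ is supersolvable and $B$ is a canonical base region, or that $\A$ is graphical and $\Pos(\A,B)$ is a lattice. Then every quotient fan of $\Pos(\A,B)$ is polytopal.
\end{repC}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Lemmas~\ref{lem:supersolvable} and~\ref{lem:graphical} and Theorem~\ref{thm:local}, every closed set of shards is realizable. Now apply Lemmas~\ref{lem:closed} and~\ref{lem:polytope}.
\end{proof}

\begin{example}
Consider the forms $x$, $y$, $z$, $x+y$, $x+y+z$, with the positive orthant as base region. This arrangement belongs to both families: take $W_1=\langle x\rangle$ and $W_2=\langle x,y\rangle$, or take the arcs $12,23,34,13,14$. The region where $z$ is the only negative form has upper facets in $x=0$ and $y=0$, and these meet only at the origin. So the arrangement is not tight. Its lattice of regions is not semidistributive, and hence not congruence uniform.
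\end{example}

\section{Non-polytopal quotient fans}\label{sec:counter}

We construct a lattice of regions that is not confluent and use it to prove Theorem~\ref{thm:counter}.

Let $\A_6$ be the arrangement in $\RR^3$ defined by the forms $x$, $y$, $z$, and
\[
g=2x+2y+z,\qquad h=x+2y+z,\qquad k=2x+y+z.
\]
We name each plane by its form. The positive orthant $B$ is a simplicial region, so $\Pos(\A_6,B)$ is a lattice by Theorem~\ref{thm:BEZ}.

The only linearly dependent triples of forms are given by
\[
g=x+h\qquad\text{and}\qquad g=y+k.
\]
Hence $g$ is the only cut plane. It has four shards $\Sigma_{++}$, $\Sigma_{+-}$, $\Sigma_{-+}$, $\Sigma_{--}$, indexed by the signs of $x$ and $y$. Mass at one end of each shard dies on $x$ and $h$, while mass at the other end dies on $y$ and $k$.

\begin{lem}\label{lem:congruence}
There is a congruence $\Theta$ of $\Pos(\A_6,B)$ that contracts exactly the shards $\Sigma_{++}$ and $\Sigma_{--}$.
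\end{lem}

\begin{proof}
Consider the simplicial cones
\[
T=\{g\geq0,\ h\leq0,\ k\leq0\},\qquad T'=\{g\leq0,\ x\geq0,\ y\geq0\}.
\]
In the interior of $T$ we have $x=g-h>0$, $y=g-k>0$, and $z=2h+2k-3g<0$. In the interior of $T'$ the forms $h=g-x$, $k=g-y$, and $z=g-2x-2y$ are negative. So both cones are regions, with
\[
\Sep(T)=\{z,h,k\},\qquad \Sep(T')=\{z,h,k,g\}.
\]
Their common wall is the whole shard $\Sigma_{++}$. It is the only upper facet of $T$ and the only lower facet of $T'$.

Let $S$ be any region. If $S\leq T$, then $T\vee S=T$ and $T'\vee S=T'$. Otherwise $T\vee S>T$. Since $T'$ is the only region covering $T$, we then get $T\vee S\geq T'$, and so $T\vee S=T'\vee S$. Dually, the meets $T\wedge S$ and $T'\wedge S$ are either equal, or are $T$ and $T'$.

The antipodal map reverses the order, so the same statements hold for the pair $-T'<-T$, whose common wall is $\Sigma_{--}$. The equivalence relation whose only nontrivial classes are $\{T,T'\}$ and $\{-T',-T\}$ is therefore a congruence.
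\end{proof}

\begin{lem}\label{lem:relation}
Every balanced weight $c$ on $\A_6$ is constant on each shard of $g$ and satisfies
\[
c(\Sigma_{++})+c(\Sigma_{--})=c(\Sigma_{+-})+c(\Sigma_{-+}).
\]
\end{lem}

\begin{proof}
For a wall $w$ in the plane of one of the six forms $\phi$, put $b(w)=c(w)/\phi(\rho)$, so that $c(w)\alpha_w=b(w)\phi$. At a ray lying in only two planes, \eqref{eq:balance} says that opposite walls have equal weights. So $b$ takes a constant value $b_{\pm\pm}$ on each shard $\Sigma_{\pm\pm}$. For the same reason it takes constant values $b_+$ and $b_-$ on the half-planes $\{h=0,\ x\geq0\}$ and $\{h=0,\ x\leq0\}$.

The line $x=h=g=0$ consists of two rays, distinguished by the sign of $y$. At either ray, the walls of $g$ and $h$ with $x\geq0$ lie on one side, and those with $x\leq0$ lie on the other. Substitute $g=x+h$ in \eqref{eq:balance} and compare the coefficients of $h$. The two rays give
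\[
b_{++}+b_+=b_{-+}+b_-\qquad\text{and}\qquad b_{+-}+b_+=b_{--}+b_-.
\]
Subtracting yields $b_{++}+b_{--}=b_{+-}+b_{-+}$. Multiplying by $g(\rho)$ gives the claim.
\end{proof}

\begin{repD}
For every $n\geq3$ there is an arrangement of $n+3$ hyperplanes of rank $n$ whose poset of regions, for a suitable base region, is a lattice with a non-polytopal quotient fan. No arrangement of fewer than six hyperplanes has this property.
\end{repD}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Theta$ be the congruence of Lemma~\ref{lem:congruence}. A weight realizing $U_\Theta$ would make the left side of the identity in Lemma~\ref{lem:relation} zero and the right side positive. So $\F_\Theta$ is not polytopal, by Lemma~\ref{lem:polytope}.

For $n>3$, add $n-3$ new coordinates and their coordinate hyperplanes. The poset of regions becomes the product of $\Pos(\A_6,B)$ with a Boolean lattice. Take the product of $\Theta$ with the equality relation. A polytope realizing its quotient fan would have a face realizing $\F_\Theta$, which is impossible.

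Now suppose that $|\A|\leq5$ and that $\Pos(\A,B)$ is a lattice. We claim that each hyperplane $H$ is cut along at most one flat. Otherwise $\A$ consists of $H$ and two disjoint pairs of basic hyperplanes. The forms of these four hyperplanes are the vertices of a convex quadrilateral whose diagonals cross at $\alpha_H$. Then $\A$ has rank three and $B$ has four facets, contradicting Theorem~\ref{thm:BEZ}.

By the claim, in any rank three localization the way mass splits depends only on the plane that carries it, and not on its direction of travel. So every such localization is confluent. If $\A$ has rank three, Corollary~\ref{cor:confluent} shows that every closed set is realizable. In any other rank, at most one flat of codimension two lies in three or more hyperplanes: this is clear in rank at most two, and in rank at least four the forms satisfy at most one linear relation up to scaling. The cutting relation is then acyclic, and every closed set is realizable by Theorem~\ref{thm:local}. In both cases all quotient fans are polytopal, by Lemmas~\ref{lem:closed} and~\ref{lem:polytope}.
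\end{proof}

By Lemma~\ref{lem:tight}, the obstruction found in $\A_6$ cannot occur in a tight arrangement of rank three. This is our reason for the conjecture stated in the introduction.

\begin{repE}
If $\A$ is tight with respect to $B$, then every quotient fan of $\Pos(\A,B)$ is polytopal.
\end{repE}

Tightness passes to localizations, since two upper facets that contain a face $G$ meet in a ridge that contains $G$. By Lemma~\ref{lem:tight} and Theorems~\ref{thm:rank3} and~\ref{thm:local}, a counterexample to Conjecture~\ref{conj:tight} would need both rank at least four and a cycle in its cutting relation.

\end{document}
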